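# A short heat-flow proof of the continuous Brascamp–Lieb and Barthe inequalities and their equality cases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Huang recently proved the forward and reverse Brascamp–Lieb inequalities for isotropic measures on a Grassmannian and found all equality cases, using optimal transport and Monge–Ampère regularity. We give a short, self-contained proof of both theorems under the same hypotheses. It rests on one differential inequality along the heat flow and the weak minimum principle.

## 1. Introduction

### 1.1 The theorem

Let $1\le k\le n$. Let $\nu$ be a finite positive Borel measure on the Grassmannian $G(n,k)$, with support $S$, such that
$$\int_S P_E\,d\nu(E)=I_n .$$
Here $P_E$ is the orthogonal projection onto $E$. Taking traces gives $\nu(S)=n/k$.

A family $f=(f_E)_{E\in S}$ of functions $f_E:E\to[0,\infty)$ is *admissible* if $f_E(y)$ is jointly continuous in $(E,y)$ and the mass $m_E=\int_Ef_E$ is positive, finite and continuous in $E$.

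A *section* is a measurable field $v=(v_E)$ with $v_E\in E$. Its barycentre is $\bar v=\int v_E\,d\nu$. For $x\in\mathbb R^n$, let $Jx$ be the section $(P_Ex)$. With $\log0=-\infty$, put
$$\Pi_f(v)=\exp\int\log f_E(v_E)\,d\nu,\qquad M_f=\exp\int\log m_E\,d\nu,$$
$$B_f(x)=\Pi_f(Jx),\qquad R_f(x)=\sup\{\Pi_f(v): v\text{ bounded},\ \bar v=x\}.$$
Let $R^1_f$ be the same supremum over integrable sections with $\int\log^+f_E(v_E)\,d\nu<\infty$.

Let $F_1,\dots,F_r$ be the joint eigenspaces of the projections. These are the nonzero spaces of the form $\{z:P_Ez=\varepsilon(E)z\text{ for all }E\in S\}$ with $\varepsilon:S\to\{0,1\}$. They are pairwise orthogonal. Put $D=(F_1\oplus\dots\oplus F_r)^\perp$, and write $x_D,x_1,\dots,x_r$ for the components of $x$.

On $D$, the map $P_E$ is the projection onto $E\cap D$. On $F_j$, it is the identity if $E$ belongs to $S_j=\{E\in S:F_j\subset E\}$, and zero otherwise. Hence $\nu(S_j)=1$. The space $F_j$ is *shared* if $\nu|_{S_j}$ is not a point mass.

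Let $b$ be a continuous section. We say that $f$ has *product form with centre $b$* if
$$f_E(b_E+y)=\theta_E\,e^{-\pi\langle Ay_D,y_D\rangle}\prod_{F_j\subset E}h_j(y_j)\qquad(E\in S,\ y\in E).\tag{1}$$
Here $\theta_E>0$ is continuous in $E$, the operator $A$ on $D$ is symmetric, positive definite and commutes with every $P_E|_D$, and each $h_j$ is a continuous probability density on $F_j$.

**Theorem** (Li–Huang [LH, Theorems 1.1 and 1.2]). *Let $f$ be admissible.*

**(a)** *We have $\int_{\mathbb R^n} B_f\le M_f$. Equality holds if and only if $f$ has product form with centre $Ja$ for some $a\in D$.*

**(b)** *We have $\int_{\mathbb R^n} R_f\ge M_f$. Equality holds if and only if $f$ has product form, with some continuous centre, and with $h_j$ log-concave for every shared $F_j$. The same statements hold for $R^1_f$.*

The family $e^{-\pi|y|^2}$ gives equality in both parts, so both constants are optimal.

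### 1.2 Previous proofs

For finitely supported $\nu$, the inequalities are due to Ball [Bal] and Barthe [Ba1]. The equality cases are due to Valdimarsson [V] for (a) and to Böröczky, Kalantzopoulos and Xi [BKX] for (b).

For general $\nu$, under various hypotheses on $f$, the inequalities were proved by Barthe [Ba2] for $k=1$ and by Cordero-Erausquin and Maurey [CM] using stochastic calculus. M. Li [L] proved the forward inequality by discretization and by heat flow.

The only proof of the full theorem that I know is that of [LH]. It uses:

- the Grassmannian Ball–Barthe determinant inequality and its equality case;
- three separate families of optimal transport maps, with their dependence on $E$;
- boundary and interior regularity for the Monge–Ampère equation;
- Alexandrov's theorem, the area formula and analytic sets.

Even for finitely supported $\nu$, the proof of the reverse equality case in [BKX] relies on optimal transport and a version of Caffarelli's contraction theorem.

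### 1.3 What is new

The theorem is that of [LH], and our contribution is the proof. It uses none of the tools just listed, and it does not assume the finite inequalities. It needs only calculus, basic integration theory and elementary facts about the Fourier transform.

Let $T_t$ be the heat semigroup. The envelope $R_{T_tf}$ is the supremum of the smooth functions $G^w(t,x)=\Pi_{T_tf}(Jx+w)$ over bounded sections with $\bar w=0$. We show that
$$G^w\ \le\ (\partial_t-\Delta)(tG^w)\ \le\ R_{T_tf}.$$
The left inequality is the classical heat-flow computation [CLL, BCCT, BB]. The right one is the new ingredient.

Heat-flow proofs of the finite reverse inequality [BC, BH, Z], which follow Borell [Bo], work at an extremal point in a finite-dimensional space of sections. For general $\nu$, no compactness is available to provide such a point. Our inequality holds for *every* $w$, so none is needed. The same inequality shows that reverse extremizers satisfy, up to translations, the same first-order identity as forward extremizers. The two equality problems are then solved together.

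The other ingredients are known, and we prove them in full. Parabolic methods for equality cases appear in [V, SvH, ILS]. The splitting in Section 6 goes back to Valdimarsson; see Courtade [C] for general measures on subspaces. Our third-derivative computation there, and the elementary verifications in Section 7, follow [LH].

We prove (b) in a slightly stronger form. Let
$$\underline R_f(x)=\sup_{\delta>0}\ \inf_{|x'-x|<\delta}R_f(x')$$
be the largest lower semicontinuous minorant of $R_f$, so that $\underline R_f\le R_f\le R_f^1$. We show that $\int\underline R_f\ge M_f$, and that equality here forces the stated form. For families of that form, all three envelopes equal one continuous function with integral $M_f$. This gives (b) for both lower and upper integrals, so the measurability of $R_f$ and $R_f^1$ is never needed.

## 2. Preliminaries

**Sections.** Give sections the inner product and norm of $L^2(\nu;\mathbb R^n)$. Since $v_E\in E$, we have $\langle v,Jx\rangle=\langle\bar v,x\rangle$. Isotropy says that $\overline{Jx}=x$. Thus $J$ is an isometry, $v\mapsto J\bar v$ is the orthogonal projection onto its range, and
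$$\|v\|^2-|\bar v|^2=\|v-J\bar v\|^2.\tag{2}$$
Call a section $w$ *balanced* if it is bounded and $\bar w=0$. The bounded sections with barycentre $x$ are exactly the sections $Jx+w$ with $w$ balanced.

**Heat flow.** On a Euclidean space of dimension $d$, let $T_t$ be convolution with $\gamma_t(z)=(4\pi t)^{-d/2}e^{-|z|^2/4t}$. It acts on families fibre by fibre. Write $\mathcal L=\partial_t-\Delta$.

**Continuity in $E$.** For admissible $f$, put $\tilde f_E(x)=f_E(P_Ex)e^{-\pi|x-P_Ex|^2}$ on $\mathbb R^n$. Then
$$\int_E\phi\, f_E=\int_{\mathbb R^n}\phi(P_Ex)\,\tilde f_E(x)\,dx.\tag{3}$$
The function $\tilde f_E$ is pointwise continuous in $E$ and has integral $m_E$. By Scheffé's lemma, $E\mapsto\tilde f_E$ is continuous in $L^1$. So if $\phi$ is bounded and jointly continuous in its argument and some parameters, then (3) is jointly continuous in $E$ and those parameters.

In particular, $\hat f_E(\xi)=\int_Ee^{i\langle\xi,y\rangle}f_E(y)\,dy$ is continuous on $S\times\mathbb R^n$. Likewise, for $t>0$, the positive function $T_tf_E(y)$ and all its derivatives in $(t,y)$ are jointly continuous in $(E,t,y)$. Hence $T_tf$ is admissible, with the same masses as $f$. Since $S$ is compact, the differentiations under $\int d\nu$ below are justified.

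**Lemma 1** (minimum principle). *Let $0<s<\tau$. Let $W$ be continuous and bounded below on $[s,\tau]\times\mathbb R^n$, and smooth with $\mathcal LW\ge0$ for $t>s$. Then $W(t,\cdot)\ge T_{t-s}W(s,\cdot)$.*

*Proof.* For $c,\epsilon>0$, the function
$$V=W-T_{t-s}\min\{W(s,\cdot),c\}+\epsilon\big(|x|^2+(2n+1)t\big)$$
attains its minimum on $[s,\tau]\times\mathbb R^n$. At a minimum with $t>s$ we would have $\mathcal LV\le0$, whereas $\mathcal LV\ge\epsilon$. So the minimum is attained at $t=s$, where $V\ge0$. Let $\epsilon\to0$ and $c\to\infty$. ∎

## 3. The differential inequality

Let $f$ be admissible and let $w$ be balanced. For $t>0$, put
$$\ell_E(t,y)=\log T_tf_E(y),\qquad G^w(t,x)=\Pi_{T_tf}(Jx+w),\qquad R(t,x)=R_{T_tf}(x)=\sup_wG^w(t,x).$$

**Lemma 2.** *Fix $(t,x)$, and let $\sigma$ be the bounded section $\sigma_E=\nabla\ell_E(t,P_Ex+w_E)$. Then, at $(t,x)$ and for every bounded section $\zeta$,*
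$$\nabla\log G^w=\bar\sigma,\qquad \mathcal LG^w=G^w\,\|\sigma-J\bar\sigma\|^2,\tag{4}$$
$$\log R(t,x+\bar\zeta)\ \ge\ \log G^w+\langle\sigma,\zeta\rangle-\frac{\|\zeta\|^2}{4t},\tag{5}$$
$$\mathcal L(tG^w)\le R.\tag{6}$$

*Proof.* We have $\log G^w=\int\ell_E(t,P_Ex+w_E)\,d\nu$, and the heat equation on $E$ gives $\partial_t\ell_E-\Delta_E\ell_E=|\nabla\ell_E|^2$. Therefore $\nabla\log G^w=\bar\sigma$ and $\mathcal L\log G^w=\|\sigma\|^2$. It follows that $\mathcal LG^w=G^w(\|\sigma\|^2-|\bar\sigma|^2)$, which is (4) by (2).

The function
$$\ell_E(t,y)+\frac{|y|^2}{4t}=\log\int_Ee^{\langle y,z\rangle/2t}\,\gamma_t(z)f_E(z)\,dz$$
is convex in $y$, by Hölder's inequality. (This is the flat case of the Li–Yau–Hamilton estimate [H].) Hence
$$\ell_E(t,y+\eta)\ge\ell_E(t,y)+\langle\nabla\ell_E(t,y),\eta\rangle-\frac{|\eta|^2}{4t}.$$
Take $y=P_Ex+w_E$ and $\eta=\zeta_E$, and integrate in $E$. The section $Jx+w+\zeta$ has barycentre $x+\bar\zeta$, so we obtain (5).

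Finally, put $q=\|\sigma-J\bar\sigma\|^2$ and apply (5) to the balanced section $\zeta=2t(\sigma-J\bar\sigma)$. Here $\langle\sigma,\zeta\rangle=2tq$ and $\|\zeta\|^2=4t^2q$, so
$$R\ \ge\ G^we^{tq}\ \ge\ G^w+tq\,G^w=\mathcal L(tG^w).\qquad∎$$

## 4. The two inequalities

**Proposition 3.** *For admissible $f$ and $t>0$,*
$$T_tB_f\ \le\ B_{T_tf}\ \le\ R_{T_tf}\ \le\ T_t\underline R_f .$$

To deduce the inequalities, evaluate at $x=0$, multiply by $(4\pi t)^{n/2}$ and let $t\to\infty$. For $\phi\ge0$ in dimension $d$, the quantity $(4\pi t)^{d/2}T_t\phi(0)$ increases to $\int\phi$. Since $k\nu(S)=n$, it follows that $(4\pi t)^{n/2}B_{T_tf}(0)$ increases to $M_f$. Thus
$$\int B_f\ \le\ M_f\ \le\ \int\underline R_f.\tag{7}$$

*Proof of Proposition 3.* The middle inequality is immediate from the definitions.

For the first, let $\epsilon>0$ and $G_\epsilon(t,x)=\Pi_{T_tf+\epsilon}(Jx)$. The functions $T_tf_E+\epsilon$ solve the heat equation, so the computation (4) gives $\mathcal LG_\epsilon\ge0$. By Lemma 1, $G_\epsilon(t,\cdot)\ge T_{t-s}G_\epsilon(s,\cdot)$.

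As $s\to0$, we have $T_sf_E\to f_E$ pointwise. The logarithms are bounded below by $\log\epsilon$, so Fatou's lemma in $E$ gives $\liminf_{s\to0} G_\epsilon(s,x)\ge B_f(x)$. Fatou's lemma in $x$ then gives $G_\epsilon(t,\cdot)\ge T_tB_f$. Let $\epsilon\to0$.

For the last inequality, first consider an admissible family $g$ that vanishes for $|y|\ge N$. Then $R_g$ and all the $R_{T_tg}$ are bounded by $C=(\max g)^{n/k}$. For $\lambda>0$, define the bounded Lipschitz function
$$\phi(x)=\sup_{x'}R_g(x')e^{-\lambda|x-x'|}.$$
Steps 1 and 2 show that
$$R_{T_tg}\le T_t\phi.\tag{8}$$

*Step 1: small times.* Put $c_s=(1+s)\int_{\mathbb R^k}e^{\lambda|z|}\gamma_s(z)\,dz$, so that $c_s\to1$ as $s\to0$. For each $E$ and $y\in E$ there is $z\in E$ with
$$T_sg_E(y)<c_s\,g_E(z)\,e^{-\lambda|y-z|}.$$
Otherwise $c_sg_E(z)\le T_sg_E(y)e^{\lambda|y-z|}$ for all $z$, and integration against $\gamma_s(y-z)$ would give $1+s\le1$.

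Fix a dense sequence $z^1,z^2,\dots$ in $\mathbb R^n$. Given a bounded section $v$, let $v'_E$ be the first of $P_Ez^1,P_Ez^2,\dots$ that can serve as $z$ for $y=v_E$. Then $v'$ is measurable. It is bounded by $N$ because $g_E(v'_E)>0$. Since $\int|v_E-v'_E|\,d\nu\ge|\bar v-\bar v'|$, we get
$$\Pi_{T_sg}(v)\le c_s^{n/k}\,\Pi_g(v')\,e^{-\lambda|\bar v-\bar v'|}\le c_s^{n/k}\phi(\bar v).$$
Thus $R_{T_sg}\le c_s^{n/k}\phi$.

*Step 2: propagation.* Use the notation of Section 3 for $g$. Fix $\tau>s$ and put
$$U=c_s^{n/k}\,T_{t-s}\phi,\qquad \delta=\sup_{[s,\tau]\times\mathbb R^n}(R-U)_+\le C.$$
For balanced $w$, consider the bounded function $W=t(U-G^w)+\delta(t-s)$. By Step 1, $W\ge0$ at $t=s$. By (6), $\mathcal LW\ge U-R+\delta\ge0$. Lemma 1 gives $W\ge0$, and hence
$$G^w-U\le\delta\,(1-s/\tau)\quad\text{on }[s,\tau]\times\mathbb R^n.$$
Taking the supremum over $w$, $t$ and $x$ gives $\delta\le\delta(1-s/\tau)$, so $\delta=0$. Thus $R\le U$ for all $t\ge s$. Letting $s\to0$ proves (8).

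*Step 3: general $f$.* Put
$$g_E(y)=\min\{1,(N-|y|)_+\}\ \min_{|z|\le2/N}f_E(y+P_Ez).$$
These families are jointly continuous and increase to $f$ as $N\to\infty$. Their masses are continuous, by (3) and dominated convergence. By compactness of $S$, the masses are all positive for large $N$. So (8) applies.

For $|z|\le2/N$ we have $\Pi_g(v)\le\Pi_f(v+Jz)$, and so $R_g(x')\le R_f(x'+z)$. Hence $R_g(x')\le\underline R_f(x)$ whenever $|x-x'|\le1/N$. It follows that
$$\phi\le\underline R_f+Ce^{-\lambda/N}.$$
Letting $\lambda\to\infty$ in (8) gives $\Pi_{T_tg}(v)\le T_t\underline R_f(\bar v)$ for every bounded section $v$. Let $N\to\infty$, using monotone convergence, and take the supremum over $v$. ∎

## 5. Equality gives a first-order identity

Dividing each $f_E$ by $m_E$ divides $\Pi_f$ by $M_f$, and in (1) it changes only $\theta_E$. So in Sections 5 and 6 we assume that $m_E=1$ for all $E$.

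**Proposition 4.** *Let $H$ be $B_f$ or $\underline R_f$, and suppose that $\int H=1$. Put $\psi=\log T_1H$. Then for $\nu$-almost every $E$ there is $b_E\in E$ such that*
$$\nabla\ell_E(1,P_Ex+b_E)=P_E\nabla\psi(x)\qquad\text{for all }x\in\mathbb R^n.\tag{9}$$
*If $H=B_f$, one can take $b_E=0$.*

*Proof.* Put $U(t,\cdot)=T_tH$. This is a positive smooth solution of the heat equation with integral $1$.

*The forward case.* By Proposition 3, $U\le G^0$. By (7) applied to $T_tf$, we have $\int G^0(t,\cdot)\le1$. Both functions are continuous, so $G^0=U$ and $\mathcal LG^0=0$. Now (4) gives $\sigma=J\nabla\log U$. By continuity in $E$, this is (9) with $b_E=0$ for every $E\in S$.

*The reverse case.* By Proposition 3, $R\le U$. By (7) applied to $T_2f$, the function $R(2,\cdot)$ has a minorant with integral at least $1$. Hence $R(2,x_0)=U(2,x_0)$ for some $x_0$. Choose balanced sections $w^N$ with $G^{w^N}(2,x_0)\to U(2,x_0)$, and put
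$$W^N=t\,(U-G^{w^N})\ge0 .$$
By (6), $\mathcal LW^N\ge U-R\ge0$. Lemma 1 therefore gives
$$\int\gamma_1(x_0-x)\,W^N(1,x)\,dx\le W^N(2,x_0)\longrightarrow0.$$
After passing to a subsequence, $W^N(1,x)\to0$ for almost every $x$. In particular, there is a countable dense set $Q\subset\mathbb R^n$ such that
$$d_N(x):=\psi(x)-\log G^{w^N}(1,x)\longrightarrow0\qquad(x\in Q).$$

Fix $x\in Q$ and put $\sigma^N_E=\nabla\ell_E(1,P_Ex+w^N_E)$. Let $\zeta$ be a bounded section with $\|\zeta\|\le1$. Since $|\bar\zeta|\le\|\zeta\|$, Taylor's formula gives
$$\log R(1,x+\bar\zeta)\le\psi(x+\bar\zeta)\le\psi(x)+\langle J\nabla\psi(x),\zeta\rangle+C_x\|\zeta\|^2.$$
Comparing this with (5), we get
$$\langle\sigma^N-J\nabla\psi(x),\zeta\rangle\le d_N(x)+(C_x+\tfrac14)\|\zeta\|^2.$$
Take $\zeta$ of norm $\epsilon$ in the direction of $\sigma^N-J\nabla\psi(x)$. Letting $N\to\infty$ and then $\epsilon\to0$ shows that $\sigma^N\to J\nabla\psi(x)$ in $L^2(\nu)$. After passing to a diagonal subsequence, for almost every $E$ we have
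$$\nabla\ell_E(1,P_Ex+w_E^N)\longrightarrow P_E\nabla\psi(x)\qquad\text{for all }x\in Q.\tag{10}$$

Finally, $-\ell_E(1,\cdot)$ is nonnegative, since $T_1f_E\le(4\pi)^{-k/2}$, and it tends to $+\infty$ at infinity. For a fixed $x\in Q$, Fatou's lemma gives
$$\int\liminf_N\big[-\ell_E(1,P_Ex+w^N_E)\big]\,d\nu\le-\psi(x)<\infty .$$
So for almost every $E$, the sequence $(w^N_E)_N$ has a cluster point $b_E\in E$. Then (10) gives (9) for $x\in Q$, and hence for all $x$ by continuity. ∎

No measurable choice of $b_E$ is needed, because the next proposition shows that $b$ is automatically continuous.

## 6. The identity gives the product form

**Proposition 5.** *In Proposition 4, the field $b$ extends to a continuous section, and $f$ has product form with centre $b+Ja$ for some $a\in D$.*

*Proof.* Let $S'$ be the set of $E$ for which $b_E$ has been chosen. It has full measure, so it is dense in $S$.

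*Step 1: each $f_E$ is a translate of a marginal of $H$.* Let $E\in S'$. By (9), the function $\psi(x)-\ell_E(1,P_Ex+b_E)$ is constant in the directions of $E$. Thus $T_1H(x)$ is the product of $T_1f_E(P_Ex+b_E)$ and a function of $x-P_Ex$, which must be a probability density on $E^\perp$. Take Fourier transforms at $P_E\xi$ and cancel $e^{-|P_E\xi|^2}$. This gives
$$\hat f_E(\xi)=e^{i\langle b_E,\xi\rangle}\,\hat H(P_E\xi)\qquad(\xi\in\mathbb R^n).\tag{11}$$

Both transforms are jointly continuous in $(E,\xi)$ and equal $1$ at $\xi=0$. So for some $\rho>0$, the quotient $\hat f_E(\xi)/\hat H(P_E\xi)$ is continuous and has positive real part on $S\times\{|\xi|\le\rho\}$. Its principal argument is continuous there. For $E\in S'$, this argument equals $\langle b_E,\xi\rangle$, since both are continuous in $\xi$, agree modulo $2\pi$ and vanish at $0$. Hence $b$ extends to a continuous section on $S$. By continuity, (11) then holds for every $E\in S$.

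*Step 2: $\psi$ splits.* Differentiating (9) shows that $P_E\nabla^2\psi(x)$ is the Hessian of $x\mapsto\ell_E(1,P_Ex+b_E)$, and so is symmetric. Thus $\nabla^2\psi(x)$ commutes with $P_E$ for $E\in S'$, and by density for all $E\in S$. It therefore preserves each $F_j$, and also $D$. So the mixed derivatives between these spaces vanish, and
$$\psi(x)=\psi_0(x_D)+\sum_j\psi_j(x_j).$$

Fix $x$, and define a commutative product on $\mathbb R^n$ by $u\circ v=\nabla\partial_u\partial_v\psi(x)$. Differentiating the commutation relation gives $P_E(u\circ v)=u\circ P_Ev$. By symmetry, this also equals $(P_Eu)\circ v$. Hence, for $E,E'\in S$,
$$P_EP_{E'}(u\circ v)=(P_Eu)\circ(P_{E'}v)=P_{E'}P_E(u\circ v).$$
So the span of all the products is invariant under the projections, and the projections commute on it. It is therefore spanned by joint eigenvectors, and lies in $D^\perp$. Thus all third derivatives of $\psi_0$ vanish. Since $e^\psi$ is integrable, $e^{\psi_0}$ is a multiple of a Gaussian density on $D$. Let $a\in D$ be its mean.

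*Step 3: back to time zero.* Since $e^\psi=T_1H$, Step 2 gives
$$\hat H(\xi)=e^{|\xi|^2}\,\widehat{e^\psi}(\xi)=e^{i\langle a,\xi_D\rangle-\frac12\langle\Sigma\xi_D,\xi_D\rangle}\prod_j\varphi_j(\xi_j),\qquad\varphi_j(0)=1.$$
Here $\Sigma=(-\nabla^2\psi_0)^{-1}-2I_D$ commutes with every $P_E|_D$. Taking $\xi\in D$, the Riemann–Lebesgue lemma shows that $\Sigma$ is positive definite. Taking $\xi\in F_j$ shows that $\varphi_j=\hat h_j$, where $h_j$ is the marginal density of $H$ on $F_j$.

Insert this formula into (11). By uniqueness of Fourier transforms, (1) holds for every $E\in S$ and almost every $y\in E$, with centre $b+Ja$ and
$$A=(2\pi\Sigma)^{-1},\qquad\theta_E=\det(A|_{E\cap D})^{1/2}=\exp\big(\tfrac12\operatorname{tr}_D(P_E\log A)\big).$$
In particular, $\theta_E$ is continuous in $E$.

It remains to make the $h_j$ continuous. Fix $j$ and $E\in S_j$. By Fubini's theorem, we can fix the components of $y$ other than $y_j$ so that the other factors in (1) are finite and positive, and so that (1) holds for almost every $y_j$. Since $f_E$ is continuous, $h_j$ has a continuous version. With these versions, both sides of (1) are continuous in $y$, so (1) holds everywhere. ∎

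## 7. Which product forms give equality

Let $f$ have product form with centre $b$, and put $\Theta=\exp\int\log\theta_E\,d\nu$. For a section $z$, formula (1) gives
$$\log\Pi_f(b+z)=\log\Theta-\pi\|A^{1/2}P_Dz\|^2+\sum_j\int_{S_j}\log h_j(P_{F_j}z_E)\,d\nu,\tag{12}$$
provided the last integrands have integrable positive parts. This holds in particular when $z$ is bounded.

The operator $A^{1/2}P_D$ commutes with every $P_E$. So it maps sections to sections, and it maps $Jx$ to $J(A^{1/2}x_D)$. Since $\nu(S_j)=1$, we obtain
$$\Phi(x):=\Pi_f(b+Jx)=\Theta\,e^{-\pi\langle Ax_D,x_D\rangle}\prod_jh_j(x_j).$$
Also $\log m_E=\log\theta_E-\frac12\operatorname{tr}_D(P_E\log A)$. By isotropy,
$$M_f=\Theta\,(\det A)^{-1/2}=\int\Phi.\tag{13}$$

**Proof of (a).** The inequality is in (7). Equality implies the stated form by Propositions 4 and 5. Conversely, if the centre is $Ja$, then $B_f=\Phi(\cdot-a)$, and (13) gives equality. ∎

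**Proof of (b).** The inequality for both envelopes follows from (7).

*Necessity.* Equality for $R_f$ or $R^1_f$ implies $\int\underline R_f=M_f$. By Propositions 4 and 5, $f$ has product form with some centre $b$. The continuous function $\Phi$ is at most $R_f(\cdot+\bar b)$, and hence at most $\underline R_f(\cdot+\bar b)$. By (13), $\underline R_f(\cdot+\bar b)=\Phi$ almost everywhere.

Let $F_j$ be shared, and choose a Borel set $Z\subset S_j$ with $\alpha=\nu(Z)\in(0,1)$. For $p,q\in F_j$, consider the balanced section
$$\zeta=(\mathbf 1_Z-\alpha\mathbf 1_{S_j})(p-q).$$
By (12), the function $x\mapsto\Pi_f(b+Jx+\zeta)$ is continuous. It is at most $R_f(\cdot+\bar b)$, and hence at most $\underline R_f(\cdot+\bar b)$. So it is at most $\Phi$ almost everywhere, and therefore everywhere. Take $x_j=\alpha p+(1-\alpha)q$, and choose the other components so that the other factors of $\Phi$ are positive. We obtain
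$$h_j(p)^\alpha h_j(q)^{1-\alpha}\le h_j(\alpha p+(1-\alpha)q)\qquad(p,q\in F_j).$$

Now fix $p,q$ with $h_j(p)h_j(q)>0$. Consider the set of $\beta\in[0,1]$ for which this inequality holds with $\beta$ in place of $\alpha$. This set is closed and contains $0$ and $1$. Together with $\beta$ and $\beta'$, it contains $\alpha\beta+(1-\alpha)\beta'$. So it has no gap and equals $[0,1]$. Thus $h_j$ is log-concave.

*Sufficiency.* Let $f$ have product form with centre $b$, with $h_j$ log-concave for every shared $F_j$. Let $z$ be an integrable section with $\bar z=x$. By (2), $\|A^{1/2}P_Dz\|\ge|A^{1/2}x_D|$, and this is trivial if the left side is infinite.

The field $P_{F_j}z_E$ vanishes off $S_j$, so its mean under the probability measure $\nu|_{S_j}$ is $x_j$. We claim that
$$\int_{S_j}\log h_j(P_{F_j}z_E)\,d\nu\le\log h_j(x_j).$$
If $\nu|_{S_j}$ is a point mass, this is an identity. Otherwise $\log h_j$ is concave. It then has an affine majorant, so the positive part of the integrand is integrable, and the claim is Jensen's inequality.

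By (12), $\Pi_f(b+z)\le\Phi(x)$, with equality for the bounded section $z=Jx$. Hence
$$\underline R_f=R_f=R_f^1=\Phi(\cdot-\bar b),$$
and (13) gives equality for both envelopes. ∎
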